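# Approximating partial and budgeted connected domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to choose a connected set of vertices that dominates a large part of a graph. In the *partial* problem, a quota of vertices must be dominated by as small a set as possible. In the *budgeted* problem, the size of the set is fixed and the number of dominated vertices is maximized.

For the partial problem we give a $(1+\varepsilon)(\ln\Delta+3)$-approximation, where $\Delta$ is the maximum degree. The previous ratio was $4\ln\Delta+O(1)$, and our leading constant is optimal unless P = NP. For the budgeted problem we give a ratio of $(1-e^{-2})/2-\varepsilon\approx 0.432$, where earlier guarantees were below $0.13$. We also show that the ratio $1-1/e$ of maximum coverage cannot be approached for this problem unless P = NP. Both algorithms are deterministic and extend to submodular objectives with local interactions.

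## 1 Introduction

Many networks are served by a small connected group of their own nodes. In a wireless network, this group is a backbone that relays messages for its neighbors. In a social network, it may be a group of users who pass a product along by referral and show it to their friends. Each member of the group has a cost, and the benefit is the number of nodes that the group *dominates*, meaning its members and their neighbors.

If every node must be dominated, this is the connected dominating set problem, whose approximability is well understood. Guha and Khuller [11] achieve the ratio $\ln\Delta+3$. For every sufficiently large fixed $\Delta$, it is NP-hard to achieve $\ln\Delta-C\ln\ln\Delta$, where $C$ is an absolute constant [4].

Full coverage is often the wrong goal, however, since a few remote nodes can account for most of the cost. One would rather meet a quota, or do as well as possible within a budget. An algorithm must then also decide where in the network to work. The most valuable vertices may be too far apart to connect, while a set grown from one place may never find the valuable regions. We ask how much this extra decision costs in the approximation ratio.

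### 1.1 Our contributions

For the partial problem, it costs essentially nothing. For every fixed $\varepsilon>0$ we obtain the ratio $(1+\varepsilon)(\ln\Delta+3)$ in polynomial time (Theorem 2). This closes the factor-four gap between the known upper and lower bounds.

For the budgeted problem, we obtain the ratio $(1-e^{-2})/2-\varepsilon$ without exceeding the budget (Theorem 3). Here connectivity does have a cost: for some constant $\delta>0$, the ratio $1-1/e-\delta$ is NP-hard to achieve (Theorem 4). We do not determine the exact threshold for this problem.

Both algorithms first cover the graph greedily by connected blocks of constant size. Each block then becomes a node with a prize in an auxiliary graph. We vary the prizes continuously and follow a primal-dual tree, one edge at a time, until it is just large enough. The budgeted algorithm also credits connecting paths for the vertices that they dominate.

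### 1.2 Related work

The closest work is by Khuller, Purohit and Sarpatwar [12], who gave the ratios $4\ln\Delta+2+o(1)$ and $(1-1/e)/13$ for the two problems. We use their idea of letting a global greedy cover define additive profits. Lamprou, Sigalas and Zissimopoulos [13] improved the budgeted ratio to $(1-e^{-7/8})/11$ and proved hardness above $1-1/e$.

For objectives that are additive across sets at least $h$ hops apart, Xu et al. [18] obtained the budgeted ratio $(1-1/e)/(2h+3)$. Wang et al. [16] improved this to $(1-1/e)/(2h+2)$, and to $(1-1/e)/5$ when $h=2$. For dominating a prescribed set of terminals, Wu, Xu and Chen [17] gave the ratio $2\ln\Delta+O(1)$, which Theorem 2 also improves. Greedy steps that add several vertices at once appear in [2, 5].

Our tree procedure is the moat-growing algorithm of Goemans and Williamson [10]. Searching for a threshold parameter and interpolating between the trees on its two sides is due to Garg [8, 9], and was developed for budgets by Paul et al. [14]. Guessing a few vertices of the optimum comes from Arora and Karakostas [1]. Comparing a tree against a path comes from Chaudhuri et al. [3]. We need a version of these arguments that works for an arbitrary notion of "large enough", and we prove it in full.

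## 2 The Formal Model

Let $G=(V,E)$ be a connected graph of maximum degree $\Delta$. Two vertex sets are *near* if their distance is at most 2, and *far* otherwise. We write $x^+=\max(x,0)$ and $f(A\mid C)=f(A\cup C)-f(C)$.

**Definition 1.** A *local objective* is a monotone submodular function $f:2^V\to\mathbb Z_{\ge0}$ with $f(\emptyset)=0$ such that $f(A\mid C\cup B)=f(A\mid C)$ whenever $A$ and $B$ are far. We assume that $f$ is given by a value oracle and that $f(V)$ is polynomial in $|V|$.

These are the "special submodular" functions of [12]. The main example is domination, $f(S)=|N[S]|$, where $N[S]$ is the closed neighborhood of $S$. Counting only the dominated terminals is another.

**Problem 1 (partial).** Given an integer $1\le q\le f(V)$, find a smallest connected set $S$ with $f(S)\ge q$.

**Problem 2 (budgeted).** Given $k\le|V|$, maximize $f(S)$ over connected sets with $|S|\le k$.

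In both problems, $S^*$ denotes an optimal set, $k$ its size, and $T^*$ a spanning tree of it. We assume that $k$ exceeds any given constant, since otherwise enumeration solves the problem. To *guess* a quantity means to try all of its polynomially many values and keep the best feasible result.

We use the following standard decomposition.

**Fact 1.** The edges of a tree with at least $m$ edges can be partitioned into subtrees, each with at least $m$ and fewer than $3m$ edges.

Indeed, while at least $3m$ edges remain, take a deepest vertex with at least $m$ edges below it. Split off branches at that vertex with between $m$ and $2m-1$ edges in total.

### 2.1 Greedy blocks

Fix positive integers $t$ and $c$. A *block* is a connected set $B$ of at most $t$ vertices, and its *price* is $|B|+c$. Choose blocks $B_1,B_2,\dots$ greedily, each maximizing the ratio of its marginal value to its price, for as long as that ratio is positive. The ratios do not increase.

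Let $p_i=f(B_i\mid B_1\cup\dots\cup B_{i-1})$ be the *profit* of $B_i$. By submodularity, for every index set $J$,
$$f\Big(\bigcup_{i\in J}B_i\Big)\ge p(J):=\sum_{i\in J}p_i. \tag{1}$$

**Lemma 1.** Let $A$ be a union of blocks of total price at most $\kappa$, where $\kappa>0$, and let $\lambda>0$. Let $I$ be the set of indices $i$ such that $B_i$ is near $A$ and $\lambda p_i\ge|B_i|+c$. Put $\Gamma=\sum_{i\in I}(\lambda p_i-|B_i|-c)$. Then, for every $\tau\ge0$:

1. $p(I)\ge f(A)-\kappa/\lambda$;
2. $\Gamma\ge\lambda(1-e^{-\tau})f(A)-\tau\kappa$;
3. $\Gamma\ge\lambda f(A)-\tau\kappa-(1+c)e^{-\tau}f(A)$.

*Proof.* The steps with ratio at least $1/\lambda$ form an initial segment of the greedy run. Choosing $B_i$ lowers the marginal value of $A$ by at most $p_i$, and does not change it if $B_i$ is far from $A$.

Consider a moment during or at the end of this segment, when the chosen members of $I$ have total profit $P$. The marginal value of $A$ is at least $f(A)-P$. Hence some block has ratio at least $(f(A)-P)/\kappa$. If $P<f(A)$, some single vertex has ratio at least $1/(1+c)$. At the end of the segment all ratios are below $1/\lambda$, which proves part 1.

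Let $\phi$ be the piecewise linear function with $\phi(0)=0$ that rises by $p_i$ over an interval of length $|B_i|+c$, for each $i\in I$ in order, and then continues with slope $1/\lambda$. Its slope is always at least $1/\lambda$, so $\Gamma\ge\lambda\phi(x)-x$ for all $x\ge0$.

By the previous paragraph on ratios, the slope is at least $(f(A)-\phi(x))/\kappa$. This gives $\phi(\tau\kappa)\ge(1-e^{-\tau})f(A)$ and part 2. The slope is also at least $1/(1+c)$ until $\phi$ reaches $f(A)$, which gives part 3. ∎

## 3 Growing a Tree in Small Steps

This section concerns an arbitrary multigraph $H$, with a root $r$ and a rational parameter $R>0$. A *tree* always means a subtree of $H$ containing $r$.

A *setting* consists of rational edge lengths $\ell>0$ and node prizes $z\ge0$. For a tree or walk $W$, let $\operatorname{net}(W)=z(W)-\ell(W)$. A walk collects each prize once, but pays for every traversal of an edge.

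**Definition 2.** A walk starting at $r$ is *guarded* if each of its nodes other than $r$ is at distance less than $R$ from a node of prize at least $2R$ that the walk reaches earlier. A tree $T$ is *good* if $\operatorname{net}(T)\ge\operatorname{net}(W)-10R$ for every guarded walk $W$.

Our goal is to connect the good trees of different settings by steps that add only one edge. We start from the following procedure, which we call MOATS.

- Set $y_S=0$ for every node set $S$. The *load* of an edge is the sum of $y_S$ over the sets $S$ that it leaves. The edge is *tight* if its load equals its length. Define $\operatorname{slack}(A)=z(A)-2\sum_{S\subseteq A}y_S$.
- From time 0 to time $R$, raise $y_C$ at unit rate for every component $C$ of the tight edges that has positive slack.
- Call the singletons and the sets with $y_S>0$ *clusters*. By a fixed rule, choose a maximal forest $F$ of tight edges in which every cluster is connected. We call such forests *admissible*.
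- Output the subtree $T(F)$ defined below.

An admissible forest is obtained by considering edges in the order in which they become tight. The clusters form a laminar family, and those containing any one node have total $y$ at most $R$.

Call a cluster *neutral* if its final slack is zero. No cluster has negative slack, and the slack of any set is the sum of the slacks of the maximal clusters inside it. Thus all slacks are nonnegative, and a set has zero slack exactly when it is a union of neutral clusters.

A node $w\notin P$ is *owed* to a tree $P$ if it lies in a cluster meeting $P$, but in no neutral cluster disjoint from $P$. The tree is *closed* if nothing is owed to it. Equivalently, $\operatorname{slack}(S\setminus P)=0$ for every cluster $S$ meeting $P$. An owed node belongs to every closed tree containing $P$. So, starting from $r$ and repeatedly adding the $F$-path to an owed node, we obtain the unique smallest closed subtree of $F$. This is $T(F)$.

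A tree is *$X$-lean* if no neutral cluster disjoint from $X$ is left by exactly one of its edges. The tree $T(F)$ is $\{r\}$-lean, since removing an offending cluster would leave a smaller closed tree.

We measure the prize that remains after paying for the moats by
$$\sigma(A)=z(A)-2\sum_{S\cap A\ne\emptyset}y_S .$$
For every cluster $S$ and node set $A$,
$$z(S\cap A)-2\sum_{S'\subseteq S,\ S'\cap A\neq\emptyset}y_{S'}=\operatorname{slack}(S)-\operatorname{slack}(S\setminus A). \tag{2}$$

**Lemma 2.**

1. If $T$ is closed and $W$ is guarded, then $\sigma(T)\ge\operatorname{net}(W)-4R$.
2. If $P$ is an $X$-lean subtree of an admissible forest, then $\operatorname{net}(P)\ge\sigma(P)-|X|R$.

*Proof.* The walk $W$ crosses, at least twice, the boundary of every cluster that it meets and that contains neither of its ends. Hence $\operatorname{net}(W)\le\sigma(W)+4R$.

Suppose $z(v)\ge2R$. The clusters avoiding $v$ are paid for by other nodes, so the component of $v$ has positive slack at all times before $R$. By time $d<R$, this component therefore contains every node within distance $d$ of $v$. It follows that $W$ lies in the maximal cluster $C$ containing $r$. By (2), $\sigma(W)\le\operatorname{slack}(C)$. Summing (2) over the maximal clusters meeting $T$ gives $\sigma(T)\ge\operatorname{slack}(C)$. This proves part 1.

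For part 2, fix a time before $R$. The nodes are partitioned into the growing clusters and some neutral clusters. Contracting these parts turns $P$ into a tree in which at most $|X|$ neutral parts are leaves. If $j$ growing clusters meet $P$, their degrees therefore sum to at most $2j+|X|$. All edges of $P$ are tight, so integrating over time gives $\ell(P)\le2\sum_{S\cap P\ne\emptyset}y_S+|X|R$. ∎

In particular, the output of MOATS is good. Next we show that a tree can be closed gradually.

**Lemma 3.** Let $T_0$ be an $\{r\}$-lean subtree of an admissible forest $F$. Let $X\ni r$ be a set of at most three nodes in one component of $F$. Then $T_0$ can be extended, one edge of $F$ at a time, to a closed tree containing $X$, so that every intermediate tree $P$ satisfies $\operatorname{net}(P)\ge\sigma(T_0)-6R$.

*Proof.* Start with $P=T_0$. The recursive procedure Reach$(w)$ repeats the following two steps until $w\in P$.

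- Add the first node $u\notin P$ on the $F$-path from $P$ to $w$.
- Give a *turn* to each cluster $S$ that meets $P$ for the first time at $u$, from smallest to largest. During this turn, call Reach on an owed node of $S$ for as long as there is one.

Call Reach on the nodes of $X$, and then on owed nodes until none remain.

Clusters are connected in $F$ and form a laminar family. So, from the moment a cluster $S$ is first met until the end of its turn, all added nodes lie in $S$. Consider the tree $P$ just after some node $u^*$ is added. Call a cluster *new* if it meets $P$ but not $T_0$. A new cluster avoiding $u^*$ has finished its turn.

We first claim that such a cluster $S$ contains no owed node. Suppose $w\in S$ is owed. It was not owed at the end of the turn of $S$. So the smallest neutral cluster $D$ containing $w$ exists and was then disjoint from the tree, and $D\subset S$. Now $D$ is new and avoids $u^*$, so it too has finished its turn. But $w$ was owed throughout that turn, a contradiction.

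Apply (2) to the maximal new clusters avoiding $u^*$. By the claim, each makes a nonnegative contribution to $\sigma(P)-\sigma(T_0)$. The other new clusters contain $u^*$, so $\sigma(P)\ge\sigma(T_0)-2R$.

By Lemma 2, it remains to show that $P$ is $(X\cup\{u^*\})$-lean. Let $D$ be a neutral cluster that meets $P$ and avoids $X\cup\{u^*\}$. If $D$ meets $T_0$, then two edges of $T_0$ already leave it. Otherwise $D$ was first entered at a node $u$ by some call Reach$(w)$. When that call began, $w$ was in $X$ or was owed, so $w\notin D$. Let $x$ be the first node outside $D$ added after $u$. There are two cases.

- The node $x$ is added by Reach$(w)$ itself. Its predecessor on the path from $u$ to $w$ is $u$ or was added after $u$, and so lies in $D$.
- The node $x$ is added in the turn of a cluster $S\supset D$ that was also first met at $u$. It is attached to a tree node in $S$, and all such nodes lie in $D$.

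In both cases a second edge leaves $D$. ∎

We can now compare different settings.

**Theorem 1.** Suppose we are given a polygonal path of settings, and a polynomial-time test, independent of the setting, that labels each tree *small* or *large*. Suppose the output of MOATS is small at the first setting and large at the last. Then in polynomial time we can find a small tree $T$ and a large tree $T'$ such that $T$ is good for some setting on the path, and $T'$ has at most one edge outside $T$.

*Proof.* By testing the corners of the path, we may assume that it is one segment, parametrized by $\theta\in[0,1]$.

*Locating a transition.* A run of MOATS has linearly many stages. Each ends when an edge becomes tight, a growing set runs out of slack, or time $R$ is reached. The *pattern* of the run records, initially and after each stage, the tight edges and the clusters of zero slack. The pattern determines the output.

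For a fixed pattern, the stage lengths solve a triangular linear system with polynomially bounded integer coefficients. They are therefore affine functions of $\theta$ of polynomial bit length. The values of $\theta$ with this pattern are defined by affine equations and inequalities. They form an interval whose endpoints have polynomial bit length.

The vector $y$ is continuous in $\theta$. To see this, let $\theta$ tend to an endpoint of such an interval. In the limit, no load exceeds its length and no slack is negative. So, in a stage whose length stays positive, each growing set is connected by tight edges, is left by no tight edge, and has positive slack. The other nodes are partitioned into sets of zero slack that are connected by tight edges. This is the growth rule, so the limit is the run at the endpoint.

After polynomially many bisection steps, we have $\theta^-<\theta^+$ with a small output $T^-$ and a large output $T^+$, such that $[\theta^-,\theta^+]$ contains exactly one interval endpoint $\theta^*$. It lies in the closures of both pattern intervals and can be computed from them.

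By continuity, every cluster at $\theta^*$ is a cluster at $\theta^\pm$. Edges that are tight at $\theta^\pm$ are tight at $\theta^*$, and zero slacks remain zero. Thus $T^\pm$ are closed at $\theta^*$, and the forests used at $\theta^\pm$ extend to forests $F^\pm$ that are admissible at $\theta^*$. The inequality $\operatorname{net}(T^\pm)\ge\sigma(T^\pm)-R$ also passes to the limit. By Lemma 2, both trees are good at $\theta^*$.

*Interpolating.* We list trees from $T^-$ to $T^+$, all good at $\theta^*$, each with at most one edge outside its predecessor. Some consecutive pair then proves the theorem. Below, $T(F)$ is always taken at $\theta^*$.

First pass from $T^-$ to its subtree $T(F^-)$.

Next, weight each tight edge by the number of clusters containing both its ends. The admissible forests are exactly the maximum-weight maximal forests. We can therefore move from $F^-$ to $F^+$ through admissible forests by single exchanges. Consider one exchange, from $F$ to $F'$, which adds the edge $e$. If $e$ is outside the component of $r$, then $T(F')=T(F)$. Otherwise, use Lemma 3 to grow $T(F)$ into a closed tree $P$ containing both ends of $e$. All intermediate trees are good by Lemma 2. The nodes of $P$ also span a closed subtree of $F'$, so $T(F')\subseteq P+e$. We list $T(F')$ next.

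Finally, $T_0=T(F^+)$ is a subtree of $T^+$. It is $\{r\}$-lean at $\theta^+$ as well. Indeed, an offending cluster would have zero slack at $\theta^*$ and would be nested with, or disjoint from, every cluster at $\theta^*$. Removing it would leave a smaller tree that is closed at $\theta^*$.

Apply Lemma 3 at $\theta^+$ to grow $T_0$ into a closed tree, which contains $T^+$. With fixed tie-breaking, this sequence depends only on the pattern. So the inequalities $\operatorname{net}(P)\ge\sigma(T_0)-6R$ pass to $\theta^*$, where they show that all these trees are good. End the list with $T^+$. ∎

## 4 Approximating the Smallest Backbone

We now solve Problem 1. Fix a small rational $\varepsilon>0$, guess $k$, and put
$$c=4,\qquad m=\lceil5/\varepsilon\rceil,\qquad t=3m,\qquad R=\varepsilon k+3 .$$
Let $q'=q-k$ for domination, and $q'=q$ for a general local objective. The algorithm is as follows.

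- Compute the greedy blocks. Form $H$ from $G$ by adding, for each $B_i$, a *hub* $i$ adjacent to every vertex near $B_i$.
- Guess every $\lfloor\varepsilon k\rfloor$-th vertex of an Euler tour of the doubled tree $T^*$. Call these $O(1/\varepsilon)$ vertices *portals*, and let the starting one be $r$.
- For $\lambda\ge0$, define a setting. Edges of $G$ have length 1, and edges at hub $i$ have length $2+(|B_i|-\lambda p_i)^+$. Hub $i$ has prize $(\lambda p_i-|B_i|)^+$, portals have prize $2R$, and other vertices have prize 0.
- Call a tree large if the total profit $p(T)$ of its hubs is at least $q'$. Raise $\lambda$ from 0 and use Theorem 1 to reach a large tree.

For a connected subgraph $T\ni r$ of $H$, let $Y(T)$ consist of its vertices from $G$, the blocks of its hubs, and at most one connecting vertex for each hub edge. This set is connected in $G$, and $f(Y(T))\ge p(T)$ by (1).

Let $d=\max_vf(\{v\})$. Put $x=(1+\varepsilon)k\ln\Delta$ for domination, and $x=(1+\varepsilon)k\ln d+5k$ in general. Let $\Lambda=x+2k+10R+1$.

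**Lemma 4.** If $T$ is good for the setting $\lambda$, then $|Y(T)|\le\Lambda+\lambda(p(T)-q')$.

*Proof.* Let $Z$ be the total prize of the portals. Apart from $r$ and the blocks, $Y(T)$ has at most one vertex per edge of $G$ in $T$ and two per hub edge. Every hub of $T$ has an incident edge in $T$. Hence
$$|Y(T)|\le1+Z+\lambda p(T)-\operatorname{net}(T).$$

By Fact 1, $S^*$ is a union of blocks of total price at most $\kappa=(1+\varepsilon)k$. Apply Lemma 1 with $A=S^*$. For domination, use part 2 with $\tau=\ln\Delta$, noting that $f(S^*)\le k(\Delta-1)+2\le k\Delta$. In general, use part 3 with $\tau=\ln d$ and $f(S^*)\le kd$. Either way, $\Gamma\ge\lambda q'-x$. This also holds for $\lambda=0$, with $I=\emptyset$.

Add to the Euler tour a detour of length 4 to each hub in $I$. The resulting walk is guarded and has net value at least $Z-2k+\Gamma$. Since $T$ is good, $\operatorname{net}(T)\ge Z-2k+\lambda q'-x-10R$. The lemma follows. ∎

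**Theorem 2.** For every fixed $\varepsilon>0$, partial connected dominating set has a deterministic polynomial-time $(1+\varepsilon)(\ln\Delta+3)$-approximation. For a general local objective, Problem 1 has such an approximation with ratio $(1+\varepsilon)(\ln d+7)$.

*Proof.* If the output of MOATS at $\lambda=0$ is large, Lemma 4 gives a set of value at least $q'$ and size at most $\Lambda$.

Otherwise, consider $\lambda=\lceil\Lambda\rceil$. A small good tree would have $|Y(T)|\le0$, so the output there is large. The settings are piecewise linear in $\lambda$, and Theorem 1 gives trees $T$ and $T'$. The set $Y(T\cup T')$ has value at least $q'$ and size at most $\Lambda+t+2$.

For domination, at most $k$ units of the quota are still missing. A connected set that does not dominate $G$ has a neighbor whose addition dominates a new vertex, so $k$ more vertices suffice. The final size is at most
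$$(1+\varepsilon)k\ln\Delta+(3+10\varepsilon)k+O(1/\varepsilon).$$
For a general objective, the same bound holds with $d$ and $7$ in place of $\Delta$ and $3$. Since $k$ is large, rescaling $\varepsilon$ completes the proof. ∎

The case $q=|V|$ is the connected dominating set problem. The lower bound of [4], stated in the introduction, now gives the following.

**Corollary 1.** Unless P = NP, the infimum of the constants $a$ for which partial connected dominating set has a polynomial-time $(a\ln\Delta+O(1))$-approximation is exactly 1.

## 5 Approximating the Optimal Coverage

For Problem 2, the connecting paths may use a constant fraction of the budget, so we must count their value too.

Let $\alpha=1-e^{-2}$. Fix a positive rational $\rho<\alpha/2$ and an integer $K$ that is large in terms of $\rho$. Guess $\mathrm{OPT}=f(S^*)$, which we may assume is positive, and guess $m\in\{K,K^2,\dots,K^K\}$. Put
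$$Q=\rho\,\mathrm{OPT},\quad\lambda=k/Q,\quad R=k/K,\quad s=3m,\quad t=Ks,\quad g=12s,\quad c=27g .$$
Thus $\lambda$ is the number of vertices we can afford per unit of value. Constants in $O(\cdot)$ below are absolute.

The auxiliary graph $H$ is built as follows.

- Compute the greedy blocks. The nodes of $H$ are the vertices of $G$, and a hub $i$ for each block with $\lambda p_i\ge|B_i|+c$. Put $\pi_i=\lambda p_i-|B_i|$ on hubs, and $\pi=p=0$ on vertices. Let $D$ be the union of the hub blocks.
- Join each hub to every vertex near its block by an edge of length $g$.
- A *string* is a sequence of at most $K$ connected sets $L_j$, called *beads*, with nonnegative integer values $a_j$. Each bead has at most $s$ vertices, consecutive beads intersect, and for every index set $J$,
$$f\Big(\bigcup_{j\in J}L_j\ \Big|\ D\Big)\ge\sum_{j\in J}a_j. \tag{3}$$
- For each string, each $u$ in its first bead and each $v\ne u$ in its last, add an edge $uv$ of length $g+\sum_j(|L_j|-\lambda a_j)^+$.

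The graph has polynomial size, and all lengths are at most $g+t$. We first show that $S^*$ gives a walk in $H$ that pays for itself. We then show how to turn trees of $H$ into connected sets, even though different strings may claim the same value.

**Lemma 5.** For some choice of $m$, there is a closed walk $W$ in $H$ with $\pi(W)\ge\ell(W)$ and $p(W)\ge Q$.

*Proof.* *Choosing a scale.* Using Fact 1 repeatedly, take successively finer partitions $\mathcal P_0,\dots,\mathcal P_K$ of the edges of $T^*$ into subtrees, called *pieces*. The pieces of $\mathcal P_j$ have at least $m_j=K^{K+1-j}$ and fewer than $3m_j$ edges. Write $\|L\|$ for the number of edges of a piece $L$.

Order $S^*$, and give each vertex a *share* equal to its marginal value over its predecessors. The shares sum to OPT, and every subset of $S^*$ has value at least its total share. Assign each vertex to one piece of $\mathcal P_K$ containing it, and hence to one piece of every $\mathcal P_j$. Let $a(L)$ be the total share assigned to $L$. The quantities
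$$E_j=\sum_{L\in\mathcal P_j}(\|L\|-\lambda a(L))^+$$
lie in $[0,k]$ and do not decrease with $j$. Choose $j$ with $E_{j+1}\le E_j+k/K$, and take $m=m_{j+1}$.

Call the pieces of $\mathcal P_j$ *coarse* and those of $\mathcal P_{j+1}$ *fine*. Fine pieces have at most $s$ vertices. Coarse pieces are blocks, and their prices exceed their edge counts by at most $(1+c)k/(Km)=O(k/K)$ in total.

*The prizes.* Let $I$ be the set of hubs whose blocks are near $S^*$, and let $h=|I|$. Since $\rho<1/2$, part 1 of Lemma 1 gives
$$p(I)\ge\mathrm{OPT}-(1+O(1/K))Q\ge Q.$$
Call a coarse piece *rich* if $\lambda a(L)\ge\|L\|$. Apply part 2 of Lemma 1, with $\tau=2$, to the union of the rich pieces. Every hub has $\pi_i\ge c$, so
$$\pi(I)\ge ch+\sum_{L\text{ rich}}\big(\alpha\lambda a(L)-2\|L\|\big)-O(k/K). \tag{4}$$

*The walk.* If $h=1$, the single hub is the required walk. Otherwise, form a bipartite graph with $S^*$ on one side, and with $I$ and the fine pieces on the other. Join each piece to its vertices, and each hub to the vertices near its block. This graph is connected. Call a fine piece *touched* if it is near $D$, that is, if it is two steps from a hub in the bipartite graph.

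Grow a subtree $\Theta$ of this graph from one hub, by repeatedly adding a shortest path from $\Theta$ to a nearest missing hub. A touched piece on such a path is within two steps of one of its ends, since otherwise there would be a shorter path. So the final tree $\Theta$ contains at most $2h$ touched pieces. All its leaves are hubs.

Take an Euler tour of the doubled tree $\Theta$. Call a visit *special* if it is to a hub, a touched piece, or a node of degree at least 3. The degrees that are at least 3 sum to at most $3h$, so there are at most $3h+2h+4h=9h$ special visits. Each costs at most $2g$ in $H$: a hub needs two edges, a piece needs a one-bead string of value 0, and a vertex needs nothing.

Between special visits, the tour follows a path through distinct untouched pieces of degree 2. Group these into strings of at most $K$ beads, with values $a(L)$. Condition (3) holds because these pieces are far from $D$. There are at most $k/m$ such pieces, and each is visited twice, so $9h+2k/(mK)$ strings suffice. We obtain a closed walk $W$ through all of $I$ with
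$$\ell(W)\le27gh+\frac{2gk}{mK}+2\Big(E_{j+1}+\frac km\Big)\le ch+2E_j+O(k/K).$$

Only the coarse pieces that are not rich contribute to $E_j$. Subtracting from (4),
$$\pi(W)-\ell(W)\ge\alpha\lambda\,\mathrm{OPT}-2k-O(k/K)=\Big(\frac\alpha\rho-2-O(1/K)\Big)k\ge0 .\qquad∎$$

Now let the root $r$ be a hub. We define the *layout* of a tree $T$, breaking all ties by a fixed rule.

Process the edges of $T$ from the root outward, reading each string from the end nearer the root. If some bead is near a kept bead of an earlier edge, discard the last such bead and all its predecessors in the string. In that case, *mark* one earlier kept bead that the last discarded bead is near. Keep the remaining beads. Kept beads of different edges are then far from each other.

Afterwards, cut each kept run of beads after every marked bead. Call the resulting runs *segments*, and choose a vertex in the last bead of each as its *tip*. The layout is a list of *items*: the block of $r$, and then, for each edge in order, its segments followed by its far endpoint. A hub is represented by its block.

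There are at most $3|E(T)|$ items besides the root, since each edge makes at most one mark. Call the endpoints, the root and the tips *anchors*. Beads have diameter at most $s-1$, and every marked bead contains a tip. Hence:

$(*)$ Every endpoint other than the root, and the first bead of every segment, is within distance $2s$ of an earlier anchor.

Define
$$\operatorname{mass}(T)=g|E(T)|+\sum_{\text{hubs }i\in T}|B_i|+\sum_{\text{kept beads }L}|L| ,$$
and call $T$ small if $\operatorname{mass}(T)\le k-g-t$.

**Lemma 6.** Let $T$ be small.

1. We can find a connected set $Y$ with $|Y|\le k$ and $f(Y)\ge p(T)$.
2. If some given large tree $T'$ has at most one edge outside $T$, we can find a connected set $Y$ with $|Y|\le k$ and $\lambda f(Y)\ge k+\pi(T)-\ell(T)-2g-3t$.

*Proof.* By $(*)$, each item can be attached to an earlier one at a cost of at most $2s$ vertices beyond the blocks and beads. The resulting set has size at most $\operatorname{mass}(T)$, and (1) gives part 1.

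For part 2, the two layouts may be very different, so we interpolate between them. For $i\ge0$, take the first $i$ items of the layout of $T'$, followed by the whole layout of $T$. In each segment of $T$, find the last bead, if any, that is near a bead of those first $i$ items. Discard it and its predecessors in the segment, but retain the tip.

A shortened segment, or its lone tip, is within distance $2s$ of one of the first $i$ items. All other items still satisfy $(*)$, because no anchor was removed. Attaching the items in order gives a connected set $Y_i$.

Let $U=T\cup T'$, and let $\mathcal B_i$ be the collection of beads that remain. Put
$$M_i=g|E(U)|+\sum_{\text{hubs }j\in U}|B_j|+\sum_{L\in\mathcal B_i}|L| .$$
There are at most $6|E(U)|$ items besides the root, and $g=12s$, so $|Y_i|\le M_i$.

We have $M_0\le\operatorname{mass}(T)+g+t\le k$. Increasing $i$ adds at most one segment and restores no discarded bead, so $M_{i+1}\le M_i+t$. The last $M_i$ is at least $\operatorname{mass}(T')>k-g-t$. Hence some $i$ has $k-g-t<M_i\le k$.

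In $\mathcal B_i$, beads from different edges or different layouts are far from each other. In particular, no bead of an edge is counted twice. Write $a_L$ for the value of a bead $L$. By locality and (3), the union of the beads has marginal value at least $\sum a_L$ over $D$. By submodularity and (1), $f(Y_i)\ge p(T)+\sum a_L$. Therefore
$$
\begin{aligned}
\lambda f(Y_i)&\ge\pi(T)+\sum_{\text{hubs }j\in T}|B_j|+\sum_{L\in\mathcal B_i}\big(|L|-(|L|-\lambda a_L)^+\big)\\
&\ge\pi(T)+M_i-t-\ell(U).
\end{aligned}
$$
Since $\ell(U)\le\ell(T)+g+t$, part 2 follows. ∎

It remains to choose a path of settings for Theorem 1.

**Theorem 3.** For every fixed $\varepsilon>0$, Problem 2 has a deterministic polynomial-time $\big((1-e^{-2})/2-\varepsilon\big)$-approximation for every local objective. In particular, this holds for budgeted connected dominating set.

*Proof.* Take the closed walk of Lemma 5. Credit each $\pi_i$ to one visit of its hub, and charge each edge to the visit that precedes it. The total balance is nonnegative, so we can choose the starting point to make all partial balances nonnegative. The walk then starts at a hub $r$.

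Stop the walk as soon as its profit reaches $Q$, and call the result $W$. Every prefix $W'$ of $W$ has $\pi(W')\ge\ell(W')$. Moreover, $\ell(W)$ is at most the credit received before the last node, which is less than $\lambda Q=k$. Since $g+t\le R/2$ for large $k$, there are $O(K)$ portals $v_0=r,v_1,\dots$ that cut $W$ into subwalks of length less than $R$, the last portal being the end of $W$. Guess them.

Keep the lengths fixed and vary the prizes in three phases.

1. Raise $z$ linearly from 0 to $\pi$.
2. For $j=0,1,\dots$ in order, raise the prize of $v_j$ by a bonus of $2R$.
3. Add $\mu p$ to the prizes, with $\mu$ rising from 0 to $k+10R$.

We claim that a tree $T$ with $p(T)<Q$ that is good anywhere on this path satisfies
$$\pi(T)-\ell(T)\ge-10R. \tag{5}$$
In the first phase, compare $T$ with the walk consisting of $r$ alone. While the bonus of $v_j$ is rising, compare it with the prefix of $W$ ending at $v_j$. This prefix is guarded and collects every bonus given so far. In the last phase, comparison with $W$ gives
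$$\pi(T)-\ell(T)\ge\mu\big(p(W)-p(T)\big)-10R\ge\mu-10R,$$
because profits are integers. This proves (5).

At the final setting, the last inequality would give $\pi(T)\ge k$, whereas $\pi(T)\le\lambda p(T)<k$. So the final output of MOATS has profit at least $Q$. If it is small, part 1 of Lemma 6 gives a feasible set of value at least $Q$.

Suppose it is large. The initial output is $\{r\}$, which is small, so Theorem 1 gives trees $T$ and $T'$. If $p(T)\ge Q$, we again use part 1 of Lemma 6. Otherwise, (5) and part 2 give a feasible set of value at least
$$\frac{k-10R-2g-3t}{\lambda}\ge\Big(1-\frac{11}K\Big)\rho\,\mathrm{OPT}.$$
Taking $\rho$ close to $\alpha/2$ and $K$ large proves the theorem. ∎

## 6 Conclusions

Dominating a quota of vertices by a connected set has the same asymptotic approximation threshold, $\ln\Delta$, as dominating all of them. Under a budget, connectivity makes the problem strictly harder to approximate than maximum coverage, but more than 43% of the optimum can still be guaranteed. Both algorithms rely on overlaps in value occurring only between nearby vertices.

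## 7 Open Questions

The main remaining question is the threshold for the budgeted problem. Unless P = NP, it lies between $(1-e^{-2})/2$ and $1-1/e-\delta$. A natural next target is $1/2$, the ratio obtained for additive profits in [14].

The exponents of our running times depend on $\varepsilon$, and are very large for the budgeted problem. It would be interesting to know whether a single polynomial-time algorithm achieves $\ln\Delta+O(1)$ for the partial problem when $\Delta$ is unbounded.

## 8 Appendix

### 8.1 Hardness of the budgeted problem

We place copies of a hard coverage instance at the terminals of a hard connection instance. A solution must then either skip some copies, or overpay to reach them and have less to spend inside them. We use two known gap problems.

**Fact 2** ([15]). There is a constant $\gamma\in(0,1)$ such that, given a family of triples on $n$ points, it is NP-hard to distinguish the following cases. *Yes:* some $n/3$ triples cover all points. *No:* every family of disjoint triples has size at most $(1-\gamma)n/3$.

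**Fact 3** ([6, Proposition 3.2], extending [7]). For all fixed $M>1$ and $0<\eta<1/e$, given a set system and an integer $L$, it is NP-hard to distinguish the following cases. *Yes:* some $L$ sets cover all elements. *No:* for every $\beta\le M$, any $\beta L$ sets cover at most a $1-e^{-\beta}+\eta$ fraction of the elements.

We take $M=\ln(1/\eta)$, so that the last bound holds for all $\beta$. Reduce one SAT formula to both problems, so that both are yes-instances or both are no-instances. By taking disjoint copies, we may assume that $n$ is large. Build a graph as follows.

- Create a root, a vertex for each triple, and a vertex for each point. Join each triple to the root and to its three points by internally disjoint paths of $L$ edges.
- For each point, create four copies of the set system. A copy has a vertex for each set, adjacent to the point.
- In each copy, represent every element by the same large number of *targets*, each adjacent to the sets containing that element.

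The budget is $k=1+4nL/3+4nL$. In the yes case, this suffices to reach every point and dominate every target.

For $0<\rho\le1$, define
$$b(\rho)=\frac{4-\rho}{3\rho}-\frac{(\rho-1+\gamma)^+}{24\rho},\qquad\psi(\rho)=\rho\big(1-e^{-b(\rho)}\big),$$
and put $\psi(0)=0$.

**Lemma 7.** In the no case, a connected set $S$ with $|S|\le k$ dominates at most a $\max\psi+\eta+1/n$ fraction of the targets.

*Proof.* Suppose $S$ contains $j=\rho n$ points and $u$ triple vertices. If $j\le1$, the fraction is at most $1/n$. Otherwise, the $u$ triples cover the $j$ points, and $S$ meets only copies attached to these points. By connectivity, $S$ has at least $L(j+u-1)+1$ vertices outside the copies.

List the $u$ triples in any order. Those that cover three new points are disjoint, so $j\le2u+(1-\gamma)n/3$. Together with $j\le3u$, this gives
$$u\ge j/3+(j-(1-\gamma)n)^+/6 .$$
Let $\beta L$ be the average number of vertices of $S$ in the $4j$ copies. The budget now gives $\beta\le b(\rho)+1/(4\rho n)$.

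A target in $S$ dominates no other target, so for counting we may replace it by an adjacent set. By Fact 3 and concavity, the dominated fraction is at most $\rho(1-e^{-\beta})+\eta\le\psi(\rho)+1/n+\eta$. ∎

**Theorem 4.** There is a constant $\delta>0$ such that budgeted connected dominating set is NP-hard to approximate within $1-1/e-\delta$.

*Proof.* Put $v=(4-\rho)/(3\rho)\ge1$. Then $\psi(\rho)\le4(1-e^{-v})/(3v+1)$. The right side equals $1-1/e$ at $v=1$. It is strictly decreasing for $v\ge1$, because $(3v+4)e^{-v}\le7/e<3$. Hence $\psi(\rho)<1-1/e$ for $\rho<1$. The same holds for $\rho=1$, since $b(1)<1$.

By continuity, $\max\psi=1-1/e-4\delta$ for some $\delta>0$ that depends only on $\gamma$. Take $\eta=\delta$ and $n\ge1/\delta$. Use enough targets that the other vertices number less than a $\delta$ fraction of them. By Lemma 7, the optimum in the no case is less than $1-1/e-\delta$ times the number of targets. In the yes case it is at least that number. ∎
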